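\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\Hlp}{{}^{\mathrm{p}}\mathrm{H}}
\newcommand{\ptau}{{}^{\mathrm{p}}\tau}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Pur}{\mathrm{Pur}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Sha}{\mathrm{Sha}}
\DeclareMathOperator{\Hom}{Hom}
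\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}

\title{Cohomological perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every excellent scheme $S$, the ordinary and the perverse t-structures restrict to the thick subcategory of $\D^b_c(S,\Z_\ell)$ generated by motives. When $S$ is essentially of finite type over $\Z$ or over the integers of a local field, they also restrict to cohomological complexes. This answers a question of Ruimy. We do not assume that Galois representations are semisimple. Instead, we prove that classes of weight $0$ in the second Galois cohomology of a number field can be effaced by Tate representations.

When $S$ is of finite type over a finite field, we also treat the category generated by families of dimension at most $n$, for every $n$. The ordinary t-structure always restricts to it, and the perverse t-structure does so if and only if $\dim(S)\leqslant 2$.
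\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to construct abelian categories of perverse sheaves out of the cohomology of algebraic varieties. Let $S$ be an excellent scheme and let $\ell$ be a prime number invertible on $S$. We consider the chain of thick subcategories
$$\D^0(S,\Z_\ell)\subseteq \D^1(S,\Z_\ell)\subseteq\cdots\subseteq \D^{\coh}(S,\Z_\ell)\subseteq \D^{\gm}(S,\Z_\ell)\subseteq \D^b_c(S,\Z_\ell).$$
The category $\D^n$ of \emph{$n$-complexes} is generated by the $f_*\Z_\ell$, where $f$ is proper with fibers of dimension at most $n$. The category $\D^{\coh}$ of \emph{cohomological complexes} is the union of the $\D^n$. The category $\D^{\gm}$ of \emph{geometric complexes} is obtained by allowing all Tate twists.

These are the $\ell$-adic counterparts of $n$-motives, of cohomological motives and of constructible motives \cite{pl,cd}. The conjectural motivic t-structure predicts that the truncations of the realization of a motive come from motives. One can therefore ask whether the ordinary and the perverse truncations preserve the categories above.

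Ruimy \cite{ruimy} asks, for each $n$, whether $n$-motives carry an ordinary and a perverse motivic t-structure, and studies the $\ell$-adic form of these questions for $n=0$. He proves that the ordinary t-structure restricts to $\D^0$, and that the perverse one does so in dimension at most $2$ but not over $\mathbb{A}^3_{\F_q}$. He leaves open whether the perverse truncations preserve $\D^{\coh}$, already over a finite field \cite[Introduction and \S4.8]{ruimy}. At the other end of the chain, the following is known.

\begin{theorem*}(Cisinski \cite[\S2]{cisinski}) Let $S$ be separated and of finite type over $\overline{\F}_p$. Then the perverse t-structure induces a t-structure on $\D^{\gm}(S,\overline{\Q}_\ell)$.
\end{theorem*}

Similar results hold for the Betti realization \cite{ayoub} and for the Nori and Hodge realizations \cite{tubach}. They rest on the semisimplicity of pure objects. Over a finite field or a number field, this semisimplicity is the conjecture of Grothendieck and Serre. Over a local field it is false. We show that it is not needed.

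\begin{theorem*}(Theorems \ref{gm} and \ref{perverse}) Let $S$ be an excellent noetherian scheme of finite dimension, endowed with a dimension function. Then the ordinary and the perverse t-structures induce t-structures on $\D^{\gm}(S,\Z_\ell)$. If the residue fields of $S$ are finitely generated, both hearts are closed under subquotients.
\end{theorem*}

In particular, over any field, the motivic t-structures exist on constructible modules over the $\ell$-completed unit in \'etale motives (Corollary \ref{applications}).

The proof uses duals, and therefore positive Tate twists, so it says nothing about $\D^{\coh}$. Our main result removes these twists.

\begin{theorem*}(Theorems \ref{main} and \ref{perverse}) Let $S$ be essentially of finite type over $\Z$, over the ring of integers of a non-archimedean local field, or over a field of virtual $\ell$-cohomological dimension at most $1$. Then the ordinary and the perverse t-structures induce t-structures on $\D^{\coh}(S,\Z_\ell)$.
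\end{theorem*}

This covers the schemes of finite type over $\Z[1/\ell]$ and over any finitely generated, local, real closed or separably closed field. The difficulty lies in the number field case. Suppose that $f$ is a Galois equivariant map between cohomology groups of smooth projective varieties. The cone of $f$ is cohomological, but its kernel and its cokernel are tied together by a class in a group $\Hl^2(G_{F,N},M)$, where $M$ has weight $0$. Jannsen \cite{jannsen} conjectured that such groups vanish. For $M=\Q_\ell$ this is Leopoldt's conjecture. We prove an unconditional substitute.

\begin{theorem*}(Theorem \ref{effacement}) Let $F$ be a number field, let $N$ be a multiple of $\ell$, and let $M$ be an $\ell$-adic representation of $G_F$, unramified outside $N$ and pure of weight $0$. After enlarging $F$ and $N$, there is an inclusion $\Q_\ell\subseteq E$, whose cokernel is a successive extension of $\Q_\ell(-j)$ with $j\geqslant 1$, such that every class in the original group $\Hl^2(G_{F,N},M)$ vanishes in the cohomology of $M\otimes E$.
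\end{theorem*}

This allows us to remove the Tate twists one at a time. Finally, over a finite field we answer the $\ell$-adic form of Ruimy's two questions for every $n$.

\begin{theorem*}(Theorems \ref{main} and \ref{dimension two}, Proposition \ref{counter}) Let $S$ be of finite type over a finite field and let $n\geqslant 0$. The ordinary t-structure induces a t-structure on $\D^n(S,\Z_\ell)$. The perverse t-structure does so if and only if $\dim(S)\leqslant 2$.
\end{theorem*}

It follows that, for every $n$, the $n$-motives over such a scheme of dimension at least $3$ have no t-structure for which the realization is perverse t-exact.

Let us say what we do not prove. We construct no t-structure on Voevodsky's categories themselves. We do not know whether truncation preserves $\D^{\coh}$ over an arbitrary excellent scheme, nor whether it preserves $\D^n$ over a number field when $n\geqslant 2$.

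\section{Preliminaries}

We fix a prime number $\ell$. Our base schemes are \textbf{noetherian, excellent and of finite dimension}, and $\ell$ is invertible on them. The functor $f_!$ is only used for separated morphisms of finite type. All functors between categories of complexes are derived.

The letter $\Lambda$ stands for $\Z_\ell$ or $\Q_\ell$. We use the categories $\D^b_c(S,\Lambda)$ of \cite{bs}. The category $\D^b_c(S,\Q_\ell)$ is obtained from $\D^b_c(S,\Z_\ell)$ by inverting $\ell$ \cite[\S6.8]{bs}. A t-structure \emph{induces a t-structure} on a thick subcategory if its truncation functors preserve that subcategory.

A \emph{representation} of a profinite group is a continuous representation on a finite dimensional $\Q_\ell$-vector space, and group cohomology is continuous cohomology. If $X$ is of finite type over a field $K$, we write $\Hl^i(X)$ for the representation $\Hl^i(X_{\overline{K}},\Q_\ell)$ of the absolute Galois group $G_K$. If $U$ is normal and integral with function field $K$, lisse $\Q_\ell$-sheaves on $U$ form a full subcategory of the representations of $G_K$, closed under subquotients.

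\subsection{Weak Serre subcategories}

A full additive subcategory of an abelian category is \emph{weak Serre} if it is closed under kernels, cokernels and extensions. It is then closed under direct factors. The following lemma is Ringel's process of simplification \cite{ringel}.

\begin{lemma}\label{ringel} Let $\mathrm{A}$ be an abelian category whose objects have finite length. Let $\mathrm{B}$ be a strictly full additive subcategory closed under kernels and cokernels. Then the category $\mathrm{B}^*$ of successive extensions of objects of $\mathrm{B}$ is weak Serre. It is Serre if the simple objects of $\mathrm{B}$ are simple in $\mathrm{A}$.
\end{lemma}
\begin{proof} Every object of $\mathrm{B}^*$ has a finite filtration whose graded pieces are simple objects of $\mathrm{B}$. This gives the last assertion. A nonzero map between two simple objects of $\mathrm{B}$ is invertible.

Let $f\colon X\to Y$ be a map in $\mathrm{B}^*$. Assume first that $X$ is simple in $\mathrm{B}$ and that $f\neq 0$. Let $Y_i$ be the first step of the filtration of $Y$ which contains $f(X)$. Then $X\to Y_i/Y_{i-1}$ is invertible. Hence $f$ is injective and its cokernel lies in $\mathrm{B}^*$.

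In general, we argue by induction on the length of $X$. Let $X_1$ be the first step of its filtration. If $f(X_1)=0$, we conclude from the case of $X/X_1\to Y$. Otherwise, $f$ has the same kernel and cokernel as $X/X_1\to Y/f(X_1)$, which is a map in $\mathrm{B}^*$.
\end{proof}

\subsection{Categories of \texorpdfstring{$\ell$}{l}-adic complexes}

\begin{definition} Let $S$ be a scheme and $n\geqslant 0$. We let $\D^n(S,\Lambda)$ be the thick subcategory of $\D^b_c(S,\Lambda)$ generated by the $f_*\Lambda_X$, for $f\colon X\to S$ proper with fibers of dimension at most $n$. We set
$$\D^{\coh}(S,\Lambda)=\bigcup_{n}\D^n(S,\Lambda)\quad\text{and}\quad \D^{\gm}(S,\Lambda)=\bigcup_{m}\D^{\coh}(S,\Lambda)(m).$$
\end{definition}

The projective bundle formula gives $\D^n(S,\Lambda)(-1)\subseteq\D^{n+1}(S,\Lambda)$, so both unions are increasing. By the K\"unneth formula, $\D^{\coh}$ and $\D^{\gm}$ are closed under tensor products. From now on, the symbol $\star$ denotes a non-negative integer, $\coh$ or $\gm$.

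\begin{proposition}\label{stability} Let $S$ be a scheme.
\begin{enumerate}
\item If $f\colon X\to S$ has fibers of dimension at most $n$, then $f_!\Lambda_X$ lies in $\D^n(S,\Lambda)$.
\item The categories $\D^\star(-,\Lambda)$ are stable under $g^*$ for any $g$, and under $g_!$ for $g$ quasi-finite. In particular, membership in $\D^\star$ can be tested on an open subscheme and its complement.
\item An object $M$ of $\D^b_c(S,\Z_\ell)$ lies in $\D^\star(S,\Z_\ell)$ if and only if $M[1/\ell]$ lies in $\D^\star(S,\Q_\ell)$.
\end{enumerate}
\end{proposition}
\begin{proof} Locally on $X$, there is a quasi-finite $S$-morphism $X\to\mathbb{P}^n_S$ \cite[00QE]{stacks}. By Mayer--Vietoris, we can assume that it exists globally. By Zariski's Main Theorem, $X$ is then open in a scheme $\overline{X}$ finite over $\mathbb{P}^n_S$. Both $\overline{X}$ and $\overline{X}\setminus X$ are proper over $S$ with fibers of dimension at most $n$. This proves (1), and (2) follows from (1) and proper base change.

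Complexes with torsion cohomology lie in $\D^0(S,\Z_\ell)$ by \cite[\S2.4]{ruimy}. Thus $\ell$ is invertible in the Verdier quotient $\D^b_c(S,\Z_\ell)/\D^\star(S,\Z_\ell)$, and the quotient functor factors through $\D^b_c(S,\Q_\ell)$. The resulting functor kills the generators of $\D^\star(S,\Q_\ell)$, hence all its objects. This proves (3).
\end{proof}

We will use the following result, obtained by Gabber's method. See \cite[\S4.1]{ruimy}, and the appendix of \cite{ruimy2} for the motivic version.

\begin{proposition}\label{gabber} The categories $\D^{\coh}(-,\Lambda)$, and therefore the categories $\D^{\gm}(-,\Lambda)$, are stable under $g_*$ and $g^!$ for any immersion $g$.
\end{proposition}

\subsection{Pure and mixed representations}

\begin{definition} Let $K$ be a field.
\begin{enumerate}
\item We let $\Gen^n(K)$ be the class of the $\Hl^i(X)$, where the $K$-scheme $X$ is smooth and projective of dimension at most $n$ over a finite extension of $K$. We define $\Gen^{\coh}(K)$ by allowing all dimensions, and $\Gen^{\gm}(K)$ by allowing moreover all Tate twists.
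\item We let $\Pur^\star(K)$ be the smallest strictly full subcategory of representations of $G_K$ which contains $\Gen^\star(K)$ and is closed under finite sums, kernels and cokernels.
\item We let $\Mix^\star(K)$ be the category of successive extensions of objects of $\Pur^\star(K)$.
\end{enumerate}
\end{definition}

By Lemma \ref{ringel}, the category $\Mix^\star(K)$ is weak Serre. The objects of $\Mix^0(K)$ are the representations of Artin origin of \cite{ruimy}. Every object of $\Pur^\star(K)$ is a subquotient of a finite sum of objects of $\Gen^\star(K)$.

\begin{lemma}\label{fields} Let $K$ be a field.
\begin{enumerate}
\item The categories $\Pur^\star$ and $\Mix^\star$ are stable under restriction along field extensions and under induction along finite extensions. A representation lies in one of them as soon as its restriction to a finite extension does.
\item If $X$ is separated and of finite type over $K$, of dimension at most $n$, then $\Hl^i_c(X)$ lies in $\Mix^n(K)$.
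\item If $K$ is finitely generated over a field $k$, the objects of $\Pur^\star(K)$ are semisimple as representations of $G_{K\overline{k}}$.
\end{enumerate}
\end{lemma}
\begin{proof} Restriction and induction are exact, and send generators to sums of generators. Any representation is a direct factor of the induction of its restriction. This proves (1).

We prove (2) by induction on $\dim(X)$. Since $\Mix^n(K)$ is weak Serre, excision allows us to add or remove closed subschemes of smaller dimension. We can thus assume that $X$ is integral. By de Jong's theorem \cite[4.1, 4.2]{dj}, after shrinking $X$ there is a map $X'\to X$, composed of a finite universal homeomorphism and a finite \'etale cover, such that $X'$ is dense and open in a smooth projective variety over a finite extension of $K$. The assertion holds for $X'$, and $\Hl^i_c(X)$ is a direct factor of $\Hl^i_c(X')$.

By \cite[3.4.13]{weil2}, the higher direct images of $\Q_\ell$ along a smooth proper map to a smooth variety over $\overline{k}$ are semisimple. Semisimplicity can be tested on an open subgroup and passes to subquotients. This proves (3).
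\end{proof}

\section{Effacing classes in Galois cohomology}

\begin{definition} A \emph{pointed Tate representation} is a Galois representation $E$ with an inclusion $\Q_\ell\subseteq E$ such that $E/\Q_\ell$ is a successive extension of representations $\Q_\ell(-j)$ with $j\geqslant 1$.
\end{definition}

Pointed Tate representations are stable under tensor products. For $a$ in the multiplicative group of a field, let $\mathrm{Kum}_a$ be the Kummer extension of $\Q_\ell$ by $\Q_\ell(1)$ attached to $a$. Let $\mathrm{Log}^m_a=\mathrm{Sym}^m(\mathrm{Kum}_a)$ be the usual logarithm representation. It surjects onto $\Q_\ell$, and its dual $E^m_a$ is a pointed Tate representation.

\subsection{Local fields}

\begin{proposition}\label{local} Let $k$ be a non-archimedean local field and let $a\in k^\times$ have nonzero valuation. Let $M$ be a representation of $G_k$ and let $m\geqslant\dim(M)$. Then the map $\Hl^2(G_k,M)\to\Hl^2(G_k,M\otimes E^m_a)$ is zero.
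\end{proposition}
\begin{proof} By local duality \cite[7.2.6]{nsw}, the dual map is
$$\Hom_{G_k}(M(-1),\mathrm{Log}^m_a)\to\Hom_{G_k}(M(-1),\Q_\ell).$$
The class of $a$ in $\Hl^1(G_k,\Q_\ell(1))$ is nonzero. It stays nonzero over $k(\mu_{\ell^\infty})$, because the Galois group of this extension is abelian and acts non-trivially on $\Q_\ell(1)$, so that its cohomology vanishes. Hence some $\sigma\in G_k$ acts on $\mathrm{Kum}_a$ by a non-trivial unipotent matrix. It acts on $\mathrm{Log}^m_a$ with a single Jordan block. Thus a subrepresentation of $\mathrm{Log}^m_a$ which surjects onto $\Q_\ell$ has dimension $m+1$, and cannot be a quotient of $M(-1)$.
\end{proof}

\subsection{Number fields}

Let $F$ be a number field and let $N$ be a multiple of $\ell$. We denote by $G_{F,N}$ the Galois group of the maximal extension of $F$ unramified at the finite places not dividing $N$. We set
$$\Sha^i(F,N,M)=\ker\Big(\Hl^i(G_{F,N},M)\to\bigoplus_{v\mid N}\Hl^i(G_{F_v},M)\Big).$$
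The groups $\Hl^i(G_{F,N},M)$ are finite dimensional. Passing to the limit in Poitou--Tate duality \cite[8.6.7]{nsw}, we see that $\Sha^2(F,N,M)$ is dual to $\Sha^1(F,N,M^\vee(1))$. The archimedean places play no role with coefficients in $\Q_\ell$.

We fix an embedding of $\overline{\Q}_\ell$ into $\mathbb{C}$, and use it to define absolute values. A representation is \emph{contracting} if some element of the group acts on it with all its eigenvalues of absolute value less than $1$. This property is preserved by restriction to open subgroups.

\begin{theorem}\label{effacement} Let $M$ be a representation of $G_{F,N}$. Assume that, at some place not dividing $N$, the eigenvalues of the geometric Frobenius on $M$ have absolute value at least $1$. Then there are a finite extension $F'$ of $F$, a multiple $N'$ of $N$ and a pointed Tate representation $E$ of $G_{F',N'}$ such that the map
$$\Hl^2(G_{F,N},M)\to\Hl^2(G_{F',N'},M\otimes E)$$
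is zero.
\end{theorem}
\begin{proof} \textbf{Step 1:} We make the classes locally trivial. Let $E_1=E^{\dim(M)}_N$, which is unramified outside $N$, and let $M_1=M\otimes E_1$. Let $c$ be a class in the image of $\Hl^2(G_{F,N},M)\to\Hl^2(G_{F,N},M_1)$. Then $c$ vanishes on $G_{F_v}$ for every finite place $v$. For $v\mid N$, this is Proposition \ref{local}. For $v\nmid N$, the map $G_{F_v}\to G_{F,N}$ factors through $\hat{\Z}$, which has cohomological dimension $1$.

\textbf{Step 2:} We embed $M_1$ in a representation which satisfies the Hasse principle. The representation $L=M_1^\vee(1)$ is contracting. Lemma \ref{essential} below gives a finite extension $F'$ and an exact sequence of representations of $G_{F',N}$
$$0\to T\to\widetilde{L}\to L\to 0,$$
where $T$ is trivial and meets every nonzero subrepresentation of $\widetilde{L}$.

If $N'$ is a multiple of $N$, the classes of $\Sha^1(F',N',\widetilde{L})$ are unramified outside $N$. These groups therefore form a decreasing family of subspaces of the finite dimensional space $\Hl^1(G_{F',N},\widetilde{L})$. Their intersection is zero by Lemma \ref{hasse} below. We can thus fix $N'$ such that $\Sha^1(F',N',\widetilde{L})=0$. Letting $\widetilde{M}=\widetilde{L}^\vee(1)$, we get $\Sha^2(F',N',\widetilde{M})=0$ and an exact sequence
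\begin{equation}\label{sequence}0\to M_1\to\widetilde{M}\to T^\vee(1)\to 0.\end{equation}
By Step 1, the class $c$ vanishes in $\Hl^2(G_{F',N'},\widetilde{M})$. Hence its restriction to $G_{F',N'}$ is the boundary of a class $\kappa\in\Hl^1(G_{F',N'},T^\vee(1))$.

\textbf{Step 3:} We efface $\kappa$. Consider the universal extension
$$0\to\Q_\ell\to E_2\to\Hl^1(G_{F',N'},\Q_\ell(1))\otimes\Q_\ell(-1)\to 0.$$
By construction, the map $\Q_\ell(1)\to E_2(1)$ is zero on $\Hl^1$. Since $T$ is trivial, $\kappa$ vanishes in the cohomology of $T^\vee(1)\otimes E_2$. Comparing the boundary maps of \eqref{sequence} and of its tensor product with $E_2$, we see that $c$ vanishes in the cohomology of $M_1\otimes E_2$. None of our choices depends on $c$, so $E=E_1\otimes E_2$ is suitable.
\end{proof}

\begin{lemma}\label{hasse} Let $0\to T\to\widetilde{L}\to L\to 0$ be an exact sequence of representations of $G_{F,N}$. Assume that $L$ is contracting, and that $T$ is trivial and meets every nonzero subrepresentation of $\widetilde{L}$. Then a class of $\Hl^1(G_{F,N},\widetilde{L})$ which vanishes on $G_{F_v}$ for all finite places $v\nmid N$ is zero.
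\end{lemma}
\begin{proof} Represent the class by an extension $0\to\widetilde{L}\to Y\to\Q_\ell\to 0$. Every Frobenius element $g$ fixes $T$ and a lift of $1$. Hence
\begin{equation}\label{rank}\rk(g-1\mid Y)\leqslant\dim(L).\end{equation}
This is a closed condition. By Chebotarev's theorem, it holds for all $g\in G_{F,N}$.

Let $\phi$ be an element whose eigenvalues on $L$ have absolute value less than $1$. By \eqref{rank}, its generalized eigenspace in $Y$ for the eigenvalue $1$ is fixed pointwise. It is of the form $Y^\phi=T\oplus\Q_\ell y$, where $y$ lifts $1$. Let $p$ be the projector onto $Y^\phi$ along $(\phi-1)Y$. After extending scalars to $\mathbb{C}$, the sequence $\phi^n$ converges to $p$.

Let $g\in G_{F,N}$. Applying \eqref{rank} to $\phi^ng$ and passing to the limit, we get $\rk(pg-1)\leqslant\dim(L)$. The space of fixed vectors of $pg$ therefore has dimension at least $\dim(Y^\phi)$. It is contained in the image of $p$, so it is $Y^\phi$. In particular $p(gy)=y$.

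The vectors $gy-y$ thus span a subrepresentation of $\widetilde{L}$ which is killed by $p$. As $p$ is the identity on $T$, this subrepresentation does not meet $T$, and is zero. Hence $y$ is invariant and the extension splits.
\end{proof}

\begin{lemma}\label{essential} Let $L$ be a contracting representation of $G_{F,N}$. Then there are a finite extension $F'$ of $F$ and an exact sequence $0\to T\to\widetilde{L}\to L\to 0$ of representations of $G_{F',N}$, such that $T$ is trivial and meets every nonzero subrepresentation of $\widetilde{L}$.
\end{lemma}
\begin{proof} Fix a stable lattice $\mathcal{L}$ in $L^\vee$. Enlarging $F$, we can assume that $F$ is totally imaginary and that $G_{F,N}$ acts trivially on $\mathcal{L}/\ell$. The action then factors through the maximal pro-$\ell$ quotient $\Pi$ of $G_{F,N}$. Let $G\subseteq\mathrm{GL}(\mathcal{L})$ be its image. The Iwasawa algebra $\Omega=\Z_\ell[[G]]$ is noetherian \cite[V.2.2.4]{lazard}. Let $\phi\in\Pi$ have all its eigenvalues on $L$ of absolute value less than $1$.

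\textbf{Step 1:} We construct a nonzero continuous cocycle $z\colon\Pi\to\Omega$ such that $z(\phi)=0$.

Tate's Euler characteristic formula \cite[8.7.4]{nsw} gives
$$\dim\Hl^1(G_{F,N},\F_\ell)-\dim\Hl^2(G_{F,N},\F_\ell)=1+[F:\Q]/2\geqslant 2.$$
With coefficients in $\F_\ell$, inflation from $\Pi$ is bijective on $\Hl^1$ and injective on $\Hl^2$. Hence the pro-$\ell$ group $\Pi$ has a presentation with $d$ generators and $r\leqslant d-2$ relations \cite[\S3.9]{nsw}.

A continuous cocycle of the free pro-$\ell$ group with values in $\Omega$ can be prescribed arbitrarily on the generators. These cocycles thus form the right $\Omega$-module $\Omega^d$, and evaluation at an element of the group is $\Omega$-linear. A cocycle descends to $\Pi$ if it vanishes on the relations. Evaluating at the relations and at a lift of $\phi$ gives a linear map $\Omega^d\to\Omega^{r+1}$. Since $\Omega$ is noetherian and $d>r+1$, this map is not injective. This gives $z$.

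\textbf{Step 2:} We specialize $z$. Dividing by a power of $\ell$, we can assume that some value $\lambda=z(g_0)$ does not lie in $\ell\Omega$. Choose a finite quotient $Q$ of $G$ such that the image of $\lambda$ in $\F_\ell[Q]$ has a nonzero coefficient at some $\gamma\in Q$. The diagonal action of $G$ makes $\mathcal{L}\otimes\Z_\ell[Q]$ an $\Omega$-module. For $u\in\mathcal{L}$, we define a cocycle
$$z_u\colon\Pi\to L^\vee\otimes\Q_\ell[Q],\qquad z_u(g)=z(g)\cdot(u\otimes[1]).$$
Consider the endomorphism of $\mathcal{L}$ which sends $u$ to the coefficient of $z_u(g_0)$ at $\gamma$. Modulo $\ell$ it is a nonzero scalar, since $G$ acts trivially on $\mathcal{L}/\ell$. It is therefore an automorphism.

Letting $u$ run through a basis of $\mathcal{L}$, the cocycles $z_u$ define an extension
$$0\to T\to\widetilde{L}\to L\to 0,\qquad T=\Q_\ell[Q]^{\dim(L)}.$$
We claim that it splits over no nonzero subrepresentation $W$ of $L$. Indeed, by the previous paragraph, the image of some $z_u$ in $W^\vee\otimes\Q_\ell[Q]$ does not vanish at $g_0$. It vanishes at $\phi$, and $\phi$ has no nonzero fixed vector in $W^\vee\otimes\Q_\ell[Q]$. Thus it is not a coboundary.

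\textbf{Step 3:} Let $F'$ be the Galois extension of $F$ with group $Q$, so that $G_{F',N}$ acts trivially on $T$. Let $Z\subseteq\widetilde{L}$ be stable under $G_{F',N}$, with $Z\cap T=0$. Let $Z'$ be the sum of the conjugates of $Z$ under $G_{F,N}$. Each conjugate embeds in $L$, so $\phi^{|Q|}$ does not have the eigenvalue $1$ on $Z'$. Hence $Z'\cap T=0$. By Step 2, we get $Z'=0$.
\end{proof}

\section{The ordinary t-structure}

\subsection{Reduction to generic points}

\begin{definition} Let $T$ be an integral scheme with function field $K$. A representation of $G_K$ is \emph{of type $\star$ on $T$} if it comes from a lisse sheaf on a dense normal open subscheme $U$ of $T$ which lies in $\D^\star(U,\Q_\ell)$.
\end{definition}

This property is stable under finite sums and direct factors.

\begin{lemma}\label{type} Keep the same notations.
\begin{enumerate}
\item Let $T'$ be the normalization of $T$ in a finite extension $K'$ of $K$. A representation is of type $\star$ on $T$ if and only if its restriction is of type $\star$ on $T'$.
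\item The objects of $\Gen^\star(K)$ are of type $\star$ on $T$.
\end{enumerate}
\end{lemma}
\begin{proof} Over a dense open subscheme, the map $T'\to T$ is composed of a finite universal homeomorphism and a finite \'etale cover. By Proposition \ref{stability}(2), restriction and induction therefore preserve representations of type $\star$. This gives (1), and reduces (2) to the case where $X$ is smooth and projective over $K$ itself. Spread $X$ out to a smooth projective morphism $g$ over a dense open subscheme of $T$. By the hard Lefschetz theorem \cite[4.1.1]{weil2} and Deligne's criterion \cite{deligne}, the complex $g_*\Q_\ell$ is the sum of its shifted cohomology sheaves.
\end{proof}

The next statement is an $\ell$-adic version of the punctual description of $n$-motives in \cite{pl}. Note that it involves all the points of the scheme, and not only the closed ones.

\begin{proposition}\label{criterion} Let $S$ be a scheme. Assume that, for every integral closed subscheme $T$ of $S$ with function field $K$, the objects of $\Pur^\star(K)$ are of type $\star$ on $T$. Then a complex $M$ of $\D^b_c(S,\Lambda)$ lies in $\D^\star(S,\Lambda)$ if and only if
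$$\Hl^i(M_{\overline{x}})[1/\ell]\in\Mix^\star(k(x))\quad\text{for all }x\in S\text{ and all }i.$$
In particular, the ordinary t-structure induces a t-structure on $\D^\star(S,\Lambda)$.
\end{proposition}
\begin{proof} By Proposition \ref{stability}(3), we can assume that $\Lambda=\Q_\ell$. Since the categories $\Mix^\star(k(x))$ are weak Serre, the condition defines a thick subcategory. It contains the generators of $\D^\star(S,\Q_\ell)$ by proper base change and Lemma \ref{fields}(2).

Conversely, let $M$ satisfy the condition. We can assume that $S$ is reduced. By noetherian induction, it suffices to find a non-empty open subscheme $U$ such that $M|_U$ lies in $\D^\star(U,\Q_\ell)$. Choose $U$ normal and integral, with function field $K$, such that the cohomology sheaves of $M|_U$ are lisse. They are then successive extensions of lisse sheaves which belong to $\Pur^\star(K)$. By assumption, these lie in $\D^\star(U,\Q_\ell)$ after shrinking $U$.
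\end{proof}

\subsection{Geometric complexes}

\begin{theorem}\label{gm} Every scheme $S$ satisfies the assumption of Proposition \ref{criterion} for $\star=\gm$. In particular, the ordinary t-structure induces a t-structure on $\D^{\gm}(S,\Lambda)$.
\end{theorem}
\begin{proof} Let $T$ be integral with function field $K$. Consider the representations $V$ such that both $V$ and $V^\vee$ are of type $\gm$ on $T$. This class contains $\Gen^{\gm}(K)$ by Lemma \ref{type} and Poincar\'e duality. It is closed under sums. Since $\D^{\gm}$ is closed under tensor products, Lemma \ref{tannaka} below shows that it is closed under kernels and cokernels.
\end{proof}

The following lemma rests on the theory of observable subgroups of \cite{bhm}.

\begin{lemma}\label{tannaka} Let $f\colon V\to W$ be a map of lisse $\Q_\ell$-sheaves on a normal integral scheme $U$. The kernel and the cokernel of $f$, as well as their duals, lie in the thick subcategory of $\D^b_c(U,\Q_\ell)$ generated by the tensor products of copies of $V$, $W$, $V^\vee$ and $W^\vee$.
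\end{lemma}
\begin{proof} We view $V$ and $W$ as representations of the fundamental group of $U$. Let $\Gamma$ be the algebraic group $\mathrm{GL}(V)\times\mathrm{GL}(W)$, and let $H$ be the stabilizer of $f\in\Hom(V,W)$. The fundamental group maps to $H(\Q_\ell)$, which gives an exact functor
$$\D^b(\mathrm{Rep}(H))\to\D^b_c(U,\Q_\ell).$$
The four sheaves of the statement come from representations of $H$. Every representation of $\Gamma$ is a direct factor of a sum of the given tensor products. It thus suffices to show that the representations of $\Gamma$ generate $\D^b(\mathrm{Rep}(H))$ as a thick subcategory.

Let $R$ be a representation of $H$. The variety $\Gamma/H$ is an orbit in a vector space, so it is quasi-affine. The equivariant vector bundle attached to $R$ is therefore generated by its global sections, which form a union of finite dimensional representations of $\Gamma$. Hence $R$ is a quotient of a representation of $\Gamma$. Iterating, we get for $d=\dim(H)+1$ an exact sequence
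$$0\to Z\to P_d\to\cdots\to P_0\to R\to 0$$
in which the $P_i$ are representations of $\Gamma$. In characteristic $0$, the cohomology of $H$ vanishes in degrees greater than $\dim(H)$. Thus $\Ext^{d+1}_H(R,Z)=0$, and the complex $P_\bullet$ is isomorphic to $R\oplus Z[d]$.
\end{proof}

\begin{remark} If $S$ is a scheme over a field which contains all the $\ell$-power roots of unity, then $\D^{\coh}(S,\Lambda)=\D^{\gm}(S,\Lambda)$, and Theorem \ref{gm} applies to cohomological complexes.
\end{remark}

\subsection{Cohomological complexes}

\begin{definition} A field is \emph{small} if one of its finite extensions has $\ell$-cohomological dimension at most $1$. A scheme is \emph{admissible} if it is essentially of finite type over $\Z$, over the ring of integers of a non-archimedean local field, or over a small field.
\end{definition}

Here, essentially of finite type means covered by the spectra of localizations of algebras of finite type. Finite, separably closed and real closed fields are small. We can now prove our main result.

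\begin{theorem}\label{main} The assumption of Proposition \ref{criterion} holds in the following cases.
\begin{enumerate}
\item The scheme $S$ is essentially of finite type over a small field, and $\star$ is an integer or $\coh$.
\item The scheme $S$ is admissible, and $\star=\coh$.
\end{enumerate}
In these cases, the ordinary t-structure induces a t-structure on $\D^\star(S,\Lambda)$.
\end{theorem}
\begin{proof} Let $T$ be an integral closed subscheme of $S$ with function field $K$. Let $f\colon V\to W$ be a map in $\Pur^\star(K)$ between objects of type $\star$ on $T$. By Lemma \ref{type}(2), it suffices to show that its kernel $A$ and its cokernel $C$ are of type $\star$ on $T$.

\textbf{Step 1:} We choose a model. We can shrink $T$. We can also replace it with a model of finite type over the base ring, since $\D^\star$ is stable under pullback. Then either $T$ is of finite type over a field $k$ which is small or local, or $T$ is flat and of finite type over $\Z$. In the second case, we let $k=\Q$.

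By Lemma \ref{type}(1), we can replace $k$ and $K$ with finite extensions. We can therefore assume that $T$ is normal, that $V$ and $W$ are lisse sheaves in $\D^\star(T,\Q_\ell)$, and that there is a map $p\colon T\to B$ with a section $x$ and with smooth, geometrically connected generic fiber. Here $B$ is one of the following:
\begin{enumerate}
\item[(a)] $\Spec(k)$, where $k$ has $\ell$-cohomological dimension at most $1$;
\item[(b)] $\Spec(k)$, where $k$ is a non-archimedean local field;
\item[(c)] $\Spec(\mathcal{O}_k[1/N])$, where $k$ is a number field and $\ell$ divides $N$.
\end{enumerate}
Under assumption (1), we are in case (a).

In case (c), we arrange moreover, before choosing $x$, that $V$ and $W$ are subquotients of sums of higher direct images of $\Q_\ell$ along smooth projective maps. By Deligne's purity theorem \cite{weil2}, they are then direct sums of pointwise pure sheaves of distinct weights, and $f$ respects these decompositions. We can thus assume that $V$ and $W$ are pure of the same weight.

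\textbf{Step 2:} We show that the obstruction comes from $B$. The cone $P$ of $f$ lies in $\D^\star(T,\Q_\ell)$ and sits in an exact triangle
$$A[1]\to P\to C\overset{c}{\longrightarrow}A[2],$$
where $c$ is the class of the exact sequence $0\to A\to V\to W\to C\to 0$.

Let $\pi$ be the fundamental group of the geometric generic fiber of $p$. For a lisse sheaf $Z$ on $T$, let $\mathcal{H}(Z)$ be the lisse subsheaf $\Hom_\pi(C,Z)$ of $C^\vee\otimes Z$. The group $\pi\rtimes G_k$ surjects onto the fundamental group of $T$, and $\pi$ acts trivially on $\mathcal{H}(Z)$. Hence $\mathcal{H}(Z)$ is naturally isomorphic to $p^*x^*\mathcal{H}(Z)$. By Lemma \ref{fields}(3), the sequence
$$0\to\mathcal{H}(A)\to\mathcal{H}(V)\to\mathcal{H}(W)\to\mathcal{H}(C)\to 0$$
is exact. Let $M=x^*\mathcal{H}(A)$. The identity of $C$ is a section of $\mathcal{H}(C)$, so this sequence defines a map $c_0\colon\Q_\ell\to M[2]$ on $B$.

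The evaluation maps $C\otimes\mathcal{H}(Z)\to Z$ form a morphism of exact sequences. It follows that $c$ is the composite
\begin{equation}\label{factor}C\xrightarrow{\ 1\otimes p^*c_0\ }C\otimes p^*M[2]\xrightarrow{\ \mathrm{ev}\ }A[2].\end{equation}

\textbf{Step 3:} In case (a), the group $\Hl^2(G_k,M)$ vanishes. Indeed, for a stable lattice $M_0$, the groups $\Hl^2(G_k,M_0/\ell^r)$ vanish and the transition maps between the $\Hl^1(G_k,M_0/\ell^r)$ are surjective. Thus $c=0$, and $A[1]$ and $C$ are direct factors of $P$. This settles case (a).

\textbf{Step 4:} We treat cases (b) and (c), in which $\star=\coh$. By Theorem \ref{gm}, the representation $A(-m)$ is of type $\coh$ for $m$ large. We argue by descending induction on $m$, applied to the negative twists of $f$. We can thus assume that $A(-1)$ is of type $\coh$, and we must deduce that $A$ and $C$ are.

In case (c), the representation $M$ is pure of weight $0$, and $c_0$ is a class in $\Hl^2(G_{k,N},M)$ by \cite[II.2.9]{milne}. We apply Proposition \ref{local} in case (b), and Theorem \ref{effacement} in case (c). After enlarging $k$ and shrinking $B$, we get a pointed Tate representation $E$, lisse on $B$, such that the composite of $c_0$ with $M[2]\to M\otimes E[2]$ is zero. By \eqref{factor}, the composite
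$$C\overset{c}{\longrightarrow}A[2]\longrightarrow A\otimes p^*E[2]$$
is then zero. The octahedral axiom gives an exact triangle
$$P\to C\oplus(A\otimes p^*E)[1]\to A\otimes p^*(E/\Q_\ell)[1].$$
The sheaf $A\otimes p^*(E/\Q_\ell)$ is a successive extension of sheaves $A(-j)$ with $j\geqslant 1$. It is therefore cohomological after shrinking $T$. Hence the middle term is cohomological, and so is its direct factor $C$. The triangle of Step 2 shows that $A$ is cohomological as well.
\end{proof}

\subsection{Stability under subobjects}

The argument in characteristic $0$ below is that of Moonen \cite{moonen} and Andr\'e \cite{andre}. The latter proves that arithmetic monodromy groups are observable in any characteristic.

\begin{proposition}\label{serre} The category $\Mix^\star(K)$ is a Serre subcategory of the representations of $G_K$ in the following cases.
\begin{enumerate}
\item The field $K$ is finitely generated over a finite or separably closed field $k$.
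\item The field $K$ is finitely generated over $\Q$, and $\star=\gm$.
\end{enumerate}
It then consists of the representations whose Jordan--H\"older factors are subquotients of objects of $\Gen^\star(K)$.
\end{proposition}
\begin{proof} By Lemma \ref{ringel}, we must show that the simple objects of $\Pur^\star(K)$ are irreducible.

In case (1), let $V$ be such an object. Its endomorphism ring is a division ring. Let $G$ and $G'$ be the Zariski closures of the images of $G_K$ and $G_{K\overline{k}}$ in $\mathrm{GL}(V)$. Then $G'$ is normal in $G$ with commutative quotient. The unipotent radical $R$ of $G$ meets $G'$ trivially by Lemma \ref{fields}(3). As $[G,R]\subseteq R\cap G'$, the group $R$ is central. Thus, for $r\in R(\Q_\ell)$, the map $r-1$ is a nilpotent endomorphism of the representation $V$, and is zero. Hence $R$ is trivial and $V$ is semisimple. Being indecomposable, it is irreducible.

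In case (2), we show that $\Pur^{\gm}(K)$ contains every subrepresentation $W$ of one of its objects $V$. Since $W$ is a direct factor of the restriction of its induction, Lemma \ref{fields}(1) reduces us to the case $K=\Q(t_1,\ldots,t_d)$. The category $\Pur^{\gm}(K)$ is closed under tensor products and exterior powers by the K\"unneth formula. Let $r=\dim(W)$ and let $\chi=\bigwedge^rW$. We have
$$W\otimes\chi=\ker\Big(V\otimes\chi\to{\textstyle\bigwedge^{r+1}}V\Big).$$
It therefore suffices to show that $\chi$ is a Tate twist of a character of finite order.

The character $\chi$ is a subquotient of some $\Hl^i(X)(m)$. Spread $X$ out to a smooth projective scheme over a dense open subscheme $U$ of $\mathbb{A}^d_\Q$. The restriction of $\log\chi$ to the geometric fundamental group is a $G_\Q$-invariant element of $\Hl^1(U)$. It is zero, because $\Hl^1(U)(1)$ has finite monodromy. By the Kronecker--Weber theorem, $\log\chi=s\log\chi_{\mathrm{cyc}}$ for some $s\in\Q_\ell$. The specialization of $\chi$ at a rational point of $U$ is Hodge--Tate at $\ell$ \cite{faltings}, so $s$ is an integer. Hence $\chi(-s)$ has finite order.
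\end{proof}

\section{The perverse t-structure}

\textbf{In this section, schemes are endowed with a dimension function} $\delta$. We use the perverse t-structure recalled in \cite[\S1.7]{ruimy}. It is glued from any open subscheme and its complement. On the lisse complexes over a connected scheme $U$ whose reduction is regular, it is the ordinary t-structure shifted by $\delta(U)$.

\subsection{Construction of cohomological and geometric perverse sheaves}

\begin{theorem}\label{perverse} Let $S$ be a scheme. Assume that $\star=\gm$, or that $\star=\coh$ and $S$ is admissible.
\begin{enumerate}
\item The perverse t-structure induces a t-structure on $\D^\star(S,\Lambda)$. We denote its heart by $\Perv^\star(S,\Lambda)$.
\item Assume that every residue field of $S$ falls under one of the cases of Proposition \ref{serre}. Then the ordinary and the perverse hearts of $\D^\star(S,\Lambda)$ are Serre subcategories of those of $\D^b_c(S,\Lambda)$.
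\end{enumerate}
\end{theorem}
\begin{proof} We prove both assertions by noetherian induction.

Let $M$ be an object of $\D^\star(S,\Lambda)$. Let $j\colon U\to S$ be the immersion of a non-empty connected open subscheme with regular reduction, such that $j^*M$ is lisse. Let $i$ be the complementary closed immersion. The complex $\ptau_{>0}j^*M$ is an ordinary truncation of $j^*M$. It lies in $\D^\star(U,\Lambda)$ by Theorem \ref{gm} or Theorem \ref{main}. By Proposition \ref{gabber}, the complex
$$M'=\fib\left(M\to j_*\ptau_{>0}j^*M\right)$$
lies in $\D^\star(S,\Lambda)$. The proof of \cite[1.4.10]{bbd} gives
$$\ptau_{\leqslant 0}M=\fib\left(M'\to i_*\ptau_{>0}i^*M'\right),$$
which lies in $\D^\star(S,\Lambda)$ by induction. This proves (1).

For the ordinary heart, (2) follows from Propositions \ref{criterion} and \ref{serre}. Let now $Q$ be a perverse subsheaf of an object $P$ of $\Perv^\star(S,\Lambda)$. Choose $j$ as above, such that $j^*P$ and $j^*Q$ are lisse. By the ordinary case, $j^*Q$ lies in $\D^\star(U,\Lambda)$. Hence the image $Q_1\subseteq Q$ of the map $\Hlp^0(j_!j^*Q)\to P$ lies in $\Perv^\star(S,\Lambda)$. The quotient $Q/Q_1$ vanishes on $U$, so it is a subobject of $i_*\Hlp^0(i^!(P/Q_1))$. It lies in $\Perv^\star(S,\Lambda)$ by Proposition \ref{gabber} and by induction. So do $Q$ and $P/Q$.
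\end{proof}

\begin{corollary}\label{applications} Let $S$ be a scheme.
\begin{enumerate}
\item If $S$ is admissible, intermediate extensions preserve cohomological perverse sheaves. In particular, the intersection complex of $S$ with coefficients in $\Z_\ell$ is cohomological.
\item If $S$ is of finite type over a field, the category of constructible modules over the $\ell$-completion of the unit in \'etale motives over $S$ has two t-structures for which the realization is t-exact, the target carrying respectively its ordinary and its perverse t-structure.
\item If $S$ is of finite type over a finite field, the Artin truncation functor $\omega^0\colon\D^{\coh}(S,\Q_\ell)\to\D^0(S,\Q_\ell)$ of \cite{ruimy} is t-exact from the perverse t-structure to the perverse homotopy t-structure.
\end{enumerate}
\end{corollary}
\begin{proof} The functor $j_{!*}$ is the image of $\Hlp^0j_!\to\Hlp^0j_*$, which gives (1). By \cite[\S1]{cisinski}, the realization identifies the category in (2) with $\D^{\gm}(S,\Z_\ell)$. Finally, it is shown in \cite[\S4.6, \S4.8]{ruimy} that $\omega^0$ is the restriction of a t-exact functor from mixed complexes to weightless complexes, and that the t-structure of the latter induces the perverse homotopy t-structure on $\D^0(S,\Q_\ell)$. Theorem \ref{perverse} provides the t-structure on the source, and (3) follows.
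\end{proof}

\subsection{The case of \texorpdfstring{$n$}{n}-complexes over schemes of dimension 2 or less}

From now on, the scheme $S$ is of finite type over a finite field, and $\delta(x)$ is the dimension of the closure of $x$. By Propositions \ref{criterion} and \ref{serre} and Theorem \ref{main}, the sheaves which lie in $\D^n(S,\Q_\ell)$ form a Serre subcategory of the constructible sheaves. For $n=0$, the next theorem is due to Ruimy \cite[\S3.3]{ruimy}, whose proof is different.

\begin{theorem}\label{dimension two} Let $n\geqslant 0$. If $\dim(S)\leqslant 2$, the perverse t-structure induces a t-structure on $\D^n(S,\Lambda)$.
\end{theorem}
\begin{proof} We can assume that $S$ is reduced and, by Proposition \ref{stability}(3), that $\Lambda=\Q_\ell$. Let $M$ be an object of $\D^n(S,\Q_\ell)$. Let $P=\ptau_{\leqslant 0}M$ and $Q=\ptau_{\geqslant 1}M$. For the ordinary t-structure, $P$ is in degrees at most $0$ and $Q$ is in degrees at least $-1$. In view of the exact sequences
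$$\Hl^{r-1}(Q)\to\Hl^r(P)\to\Hl^r(M)\qquad(r\leqslant 0),$$
it suffices to show that $\Hl^{-1}(Q)$ lies in $\D^n(S,\Q_\ell)$.

Choose a closed immersion $i\colon Z\to S$ with $\dim(Z)\leqslant 1$, whose complement $j\colon U\to S$ is empty or smooth of pure dimension $2$, and such that $j^*M$ is lisse. Then $j^*Q=\tau_{\geqslant -1}j^*M$. The complex $i^!Q$ is in perverse degrees at least $1$, hence in ordinary degrees at least $0$. The triangle $i_*i^!Q\to Q\to j_*j^*Q$ therefore gives an injection
$$\Hl^{-1}(Q)\hookrightarrow\Hl^0\big(j_*\Hl^{-1}(j^*M)\big).$$
We conclude by Lemma \ref{invariants} below.
\end{proof}

\begin{lemma}\label{invariants} Let $j\colon U\to S$ be an open immersion with $U$ normal, and let $L$ be a lisse sheaf in $\D^n(U,\Q_\ell)$. Then $\Hl^0(j_*L)$ lies in $\D^n(S,\Q_\ell)$.
\end{lemma}
\begin{proof} Finite direct images are exact and preserve $\D^n$. We can thus assume that $S$ is normal and integral and that $U$ is dense. Let $x$ be a point of $S\setminus U$ and let $\mathcal{F}=\Hl^0(j_*L)$. We must show that $\mathcal{F}_{\overline{x}}$ lies in $\Mix^n(k(x))$.

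Choose a one-dimensional integral quotient of $\mathcal{O}_{S,x}$ whose generic point lies in $U$. Normalizing and completing, we get a complete discrete valuation ring whose residue field is finite over $k(x)$. Let $K$ be its fraction field, and let $V\in\Mix^n(K)$ be the stalk of $L$ at $\overline{K}$. Since $S$ is normal, the preimage of $U$ in the strict henselization at $x$ is connected. Hence $\mathcal{F}_{\overline{x}}$ is an unramified subrepresentation of $V$.

The Jordan--H\"older factors of $V$ are subquotients of objects of $\Gen^n(K)$. By de Jong's theorem \cite[6.5]{dj}, after a finite extension, the latter embed in the cohomology of generic fibers of projective strictly semistable schemes of relative dimension at most $n$. This cohomology is the abutment of the weight spectral sequence \cite{rz,saito}. Its terms are sums of representations $\Hl^q(Y)(-a)$, where $Y$ is an intersection of at least $a+1$ components of the special fiber and $a\geqslant 0$. Such a representation is a direct factor of the cohomology of $Y\times\mathbb{P}^a$, which is smooth and projective of dimension at most $n$.

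By Proposition \ref{serre}, there is therefore a finite extension $K'$ of $K$, with residue field $k'$, over which all the Jordan--H\"older factors of $V$ are unramified and lie in $\Mix^n(k')$. Thus the restriction of $\mathcal{F}_{\overline{x}}$ lies in $\Mix^n(k')$, and Lemma \ref{fields}(1) finishes the proof.
\end{proof}

\subsection{A counter-example}

We twist the cone used in \cite[\S3.5]{ruimy} and move it onto an arbitrary base.

\begin{proposition}\label{counter} Let $n\geqslant 0$ and assume that $\dim(S)\geqslant 3$. Then there is a finite map $g\colon X\to S$ such that $\Hlp^2(g_*\Lambda_X(-n))$ does not lie in $\D^n(S,\Lambda)$. In particular, the perverse t-structure does not induce a t-structure on $\D^n(S,\Lambda)$.
\end{proposition}
\begin{proof} We can assume that $\Lambda=\Q_\ell$. Choose a smooth affine locally closed subscheme $Z$ of $S$ of dimension $3$, an \'etale map $h\colon Z\to\mathbb{A}^3_{\F_p}$ and a closed point $z$ of $Z$.

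Let $\Sigma$ be the product of an elliptic curve and of $\mathbb{P}^1$ over $k(z)$. Let $Y$ be an affine cone over $\Sigma$, let $i$ be the inclusion of its vertex $o$, and let $j\colon Y^\circ\to Y$ be the complement. As $Y^\circ$ is smooth of dimension $3$, the complex $j_*\Q_\ell$ is in perverse degrees at least $3$. Hence
$$\Hlp^2(\Q_{\ell,Y})=i_*\Hl^2_{o}(Y).$$
The cone $Y$ is $\mathbb{A}^1$-contractible, so $\Hl^2_o(Y)=\Hl^1(Y^\circ)$. This contains $\Hl^1(\Sigma)$, which is nonzero and pure of weight $1$.

By Noether normalization followed by a translation, there is a finite map $Y\to\mathbb{A}^3_{\F_p}$ which sends $o$ to $h(z)$. The fiber product of $Y$ and $Z$ over $\mathbb{A}^3_{\F_p}$ is \'etale over $Y$ and quasi-finite over $S$, and it has a point above both $o$ and $z$. By Zariski's Main Theorem, it is open in a finite $S$-scheme $g\colon X\to S$.

The complex $g_*\Q_\ell(-n)$ lies in $\D^n(S,\Q_\ell)$. Since $g_*$ is perverse t-exact, the stalk of $\Hlp^2(g_*\Q_\ell(-n))$ at $z$ has a Frobenius eigenvalue of weight $2n+1$. But the objects of $\Mix^n(k(z))$ have weights at most $2n$.
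\end{proof}

\begin{corollary} Let $n\geqslant 0$ and assume that $\dim(S)\geqslant 3$. The category of constructible \'etale $n$-motives over $S$, with coefficients in $\Z$ or in $\Q$, has no t-structure for which the $\ell$-adic realization is perverse t-exact.
\end{corollary}
\begin{proof} The complex $g_*\Lambda_X(-n)$ is the realization of an $n$-motive, namely a shift of a direct factor of the motive of $\mathbb{P}^n_X$. If such a t-structure existed, its perverse cohomology sheaves would be realizations of $n$-motives, and would lie in $\D^n(S,\Lambda)$.
\end{proof}

\end{document}
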